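\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exmpl}[thm]{Example}

\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\depth}{depth}
\newcommand{\gann}{\operatorname{Ann}_{\mathrm{gr}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Primitivity of graded algebras of quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated, prime, positively graded algebra of quadratic growth over any field is primitive, satisfies a polynomial identity, or has a non-zero Jacobson radical. This settles the graded case of Small's question on algebras of quadratic growth, with no chain conditions, and extends a theorem of Bell and Smoktunowicz on monomial algebras. In particular, primitivity is left-right symmetric for these algebras. The proof rests on a linear analog of the process of leaving a periodic word.
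\end{abstract}

\maketitle

\section{Introduction}

Consider the quantum plane over a field $F$:
\[
A=F\langle x,y\rangle/\langle xy-qyx\rangle,\qquad q\in F^\times.
\]
Its growth is quadratic for every $q$, but its representation theory takes one of two opposite forms. If $q$ is a root of unity then $A$ satisfies a polynomial identity (PI), and its simple modules are finite-dimensional. Otherwise $A$ is \textit{primitive}, that is, it has a faithful simple module.

Small asked whether this alternative is a general feature of prime affine algebras of quadratic growth. The question was first posed for Noetherian algebras; see \cite[Question~3.2]{Bell03} and \cite{ICM}. Quadratic growth is the first case of interest, since affine algebras of slower growth are PI \cite{KL,SSW}. Without chain conditions the Jacobson radical $J(A)$ may be non-zero, even for graded algebras \cite{SV,SY}, and the question becomes one about a trichotomy: \textit{must a prime affine algebra of quadratic growth be primitive, be PI, or have a non-zero Jacobson radical?}

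Bell \cite{Bell10} gave a positive answer for Goldie algebras over uncountable fields. Bell and Smoktunowicz \cite{BS} gave a positive answer for monomial algebras, where some restriction on the growth is necessary \cite{Ok}. For $\mathbb{Z}$-graded algebras which are infinite in both directions, see \cite{GLSZ}. For general positively graded algebras, \cite{BS} controls the prime quotients of Gel'fand-Kirillov dimension two, but treats those of smaller dimension only in the monomial case. We answer the question for all positively graded algebras.

\begin{thm}[{Theorem \ref{main}}] \label{intro main}
Let $A=\bigoplus_{n\geq 0}A_n$ be a finitely generated prime graded algebra over an arbitrary field, with $\dim A_0<\infty$ and with at most quadratic growth. Then $A$ is primitive, or $A$ is PI, or $J(A)\neq 0$.
\end{thm}

The difficulty lies in the finite-dimensional simple modules. If their dimensions are unbounded then they may account for the vanishing of $J(A)$ without forcing an identity. Our first step is to show that a fixed element cannot detect the large ones.

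\begin{thm}[{Theorem \ref{large}}]
Let $A$ be a prime, non-PI, connected graded algebra of quadratic growth over an algebraically closed field, generated in degree one. If $Z$ is a square matrix over $A_+$ then $1-Z$ acts invertibly on all finite-dimensional simple modules of sufficiently large dimension.
\end{thm}

In a prime monomial algebra of quadratic growth every periodic word can be left, and each way of leaving it contributes about $n^2/2$ monomials of length at most $n$. This is how the number of periodic words is bounded in \cite{BS}. We replace this count by a count of module extensions, which we call \textit{exits}. The cost of an exit must not depend on the period, and many exits must occur at the same scale. Generic matrices give the first property, and a minimality argument in the spirit of F\"urstenberg's lemma gives the second.

We do not settle the ungraded question, and we do not decide whether the finite-dimensional simple modules of a \textit{primitive} graded algebra of quadratic growth have bounded dimension.

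Section \ref{sec:background} collects background and introduces exits. Section \ref{sec:linear} shows that there cannot be many of them, and Sections \ref{sec:towers} and \ref{sec:trichotomy} construct them.

\textit{Conventions.} Modules are right modules. For a graded algebra $R$ we write $R_+=\bigoplus_{n>0}R_n$ and $R_{\leq n}=\bigoplus_{i\leq n}R_i$. If $Y$ is a module or a vector, $\gann(Y)$ is the span of the homogeneous elements annihilating it. Modules are not assumed to be graded.

\section{Growth, periodic primes and exits} \label{sec:background}

\subsection{Algebras of small growth}
We use the following results freely.
\begin{itemize}
\item (Bergman; \cite[Lemma~2.4, Theorem~2.5]{KL}.) No algebra has GK-dimension strictly between $1$ and $2$. A connected graded algebra $B$ generated in degree one with $\GK B\geq 2$ has $\dim B_n>n$ for all $n$.
\item (\cite{SSW}.) An affine semiprime algebra of GK-dimension at most $1$ is a finite module over its Noetherian center. Hence it is PI and finitely presented. If it is prime then its proper quotients are finite-dimensional, and if it is primitive then it is finite-dimensional.
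\item (\cite[Chapter~13]{MR}.) An affine semiprime PI algebra has finitely many minimal primes. The central localization of a prime PI ring is central simple. Hence, in a prime PI ring, a right ideal with zero left annihilator contains a non-zero central element, which can be taken homogeneous in the graded case.
\end{itemize}

Until Subsection \ref{subsec:general}, $A$ is a prime, non-PI, connected graded $F$-algebra, finitely generated in degree one, with:
\[
\gamma(n):=\dim A_{\leq n}\leq Cn^2\qquad (n\geq 1).
\]
We let $K\supseteq F$ be any algebraically closed field and put $R=A\otimes_F K$, which need not be prime. Modules are over $R$ unless stated otherwise.

Let $\s_d\neq 0$ be the graded ideal of $A$ generated by the values of the standard polynomial of degree $2d$. By the Amitsur-Levitzki theorem it kills every module of dimension at most $d$. It kills no simple $R$-module of larger finite dimension.

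\begin{thm}[{Bell-Smoktunowicz, \cite[Theorem~1.4, Corollary~3.2]{BS}}] \label{BS}
The intersection $\ii$ of all non-zero primes $P\triangleleft A$ with $\GK A/P=2$ is non-zero (an empty intersection is $A$). Every prime $P$ for which $A/P$ is not PI is graded.
\end{thm}

Each prime in this intersection is graded or contains some $\s_d$, so its largest graded subideal also takes part in the intersection. Hence $\ii$ is graded.

The next lemma is Schreier's rewriting argument.

\begin{lem} \label{Schreier}
Let $N=UR$ with $\dim U<\infty$ and let $N'$ be a submodule of finite codimension. There is a finite-dimensional $U'\subseteq N'$ with $N'\cap UR_{\leq n}\subseteq U'R_{\leq n}$ for all $n$.
\end{lem}
\begin{proof}
Enlarge $U$ so that $N=U+N'$ and let $U'=N'\cap UR_{\leq 1}$. Then $UR_1\subseteq U+U'$, so $UR_{\leq n}\subseteq U+U'R_{\leq n}$. Now intersect with $N'$.
\end{proof}

In particular $N'$ is finitely generated, so an extension of locally finite-dimensional modules is locally finite-dimensional.

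\subsection{Periodic primes}
Let $S$ be a finite-dimensional simple module other than the trivial module $R/R_+$. We call $\p=\gann(S)$ a \textit{periodic prime}, and say that $S$ is \textit{of type} $\p$. We say that $\p$ \textit{occurs} in a finite-dimensional module if some composition factor is of type $\p$.

The algebra $R/\p$ is prime and infinite-dimensional. It embeds in $\End(S)[t]$, so its Hilbert function is bounded. Therefore periodic primes and their finite intersections are finitely generated ideals, and a prime $Q\subseteq\p$ with $\GK R/Q\leq 1$ equals $\p$. The ideals $\s_d$ show that $\dim S$ depends only on $\p$; we call it the \textit{degree} of $\p$.

\begin{lem} \label{finite}
There is $d_0\geq 1$ such that for each $d>d_0$ there are only finitely many periodic primes of degree $d$.
\end{lem}
\begin{proof}
Let $Q_1,\dots,Q_k$ be distinct graded primes with $R/Q_i$ PI of GK-dimension $2$. They are incomparable, since factoring out a regular element lowers the GK-dimension. Choose homogeneous $a_i\in\bigcap_{j\neq i}Q_j$ regular modulo $Q_i$. The spaces $a_iR_{\leq n}$ show that $\gamma(n+c)\geq kn^2/2$ for a constant $c$, so $k\leq 2C$. Thus all such primes contain a common $\s_{d_0}$.

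Let $J$ be the intersection of the periodic primes of degree $d>d_0$. Each of them contains one of the finitely many minimal primes $Q$ over $J$. This $Q$ is graded and does not contain $\s_{d_0}$, so $\GK R/Q\leq 1$ and $Q$ is the given periodic prime.
\end{proof}

\begin{lem} \label{rank one}
For each periodic prime $\p$, some homogeneous $f\in R$ acts with rank one on every simple module of type $\p$.
\end{lem}
\begin{proof}
Fix $S$ of type $\p$ and a homogeneous $f$ for which $V=Sf$ is non-zero of least dimension. For homogeneous $a$, the endomorphism $v\mapsto vaf$ of $V$ is zero or invertible. Give it the weight $\deg(af)$. Weights add under composition, and as $K$ is algebraically closed, these maps span at most a line in each weight. So the non-zero ones generate a cyclic subgroup of $\mathrm{PGL}(V)$, and therefore commute. They span $\End(V)$ by Burnside's theorem, so $\dim V=1$. Moreover $fafbf-fbfaf\in\p$ for all $a,b$, which gives the same conclusion for every simple module of type $\p$.
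\end{proof}

\subsection{Exits}

\begin{defn}
An \textit{$(n,m)$-exit} from a periodic prime $\p$ is a module $Y$ with a submodule $Y'$ such that:
\begin{enumerate}
\item $Y/Y'$ is simple of type $\p$;
\item $\dim wR\geq n$ for every $w\in Y\setminus Y'$;
\item $Y'\pi=0$ for some homogeneous $\pi\notin\p$ of degree at most $m$.
\end{enumerate}
\end{defn}

\begin{exmpl}
In a monomial algebra, let $u$ be a non-nilpotent word which is not a proper power. The cycle labeled by $u$ defines a simple module. Suppose that $u^jv\neq 0$ for all $j$, where $v$ has length $n$ and its first letter differs from that of $u$. Attaching a path labeled by $v$ to the cycle gives an $(n,n)$-exit.
\end{exmpl}

\begin{lem} \label{count}
Let $Y$ be an $(n,m)$-exit from $\p$, and let $g$ be homogeneous and invertible on $Y/Y'$. Then the image of $gR_{\leq m+2n+c}$ in $R/\gann(Y)$ has dimension at least $n^2$, where $c$ depends only on $\p$.
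\end{lem}
\begin{proof}
Let $S=Y/Y'$, take $f$ from Lemma \ref{rank one} and write $Sf=Ks$. The element $\pi$ induces a linear map $S\to Y$. Choose a word $u$ of length at most $\dim S$ with $w:=su\pi\notin Y'$. The spaces $wR_{\leq j}$ increase strictly until they reach $wR$, so there are words $b_1,\dots,b_n$ of length at most $n$ with $wb_1,\dots,wb_n$ linearly independent. Since $SR_1=S$, there are words $a_i$ of length $i$ with $Sa_if\neq 0$.

The element $ga_ifu\pi b_j$ maps $Y$ onto the line $Kwb_j$. Among the $n^2$ elements with $1\leq i,j\leq n$, those of equal degree have distinct indices $j$. So they are independent modulo the graded ideal $\gann(Y)$.
\end{proof}

\section{Modules of linear growth} \label{sec:linear}

\subsection{Universal eigenvectors}
For $Z\in\Mat_\kappa(R_+)$ let:
\[
M_Z=R^\kappa/(1-Z)R^\kappa.
\]
Thus $\Hom(M_Z,N)$ is the space of rows $u\in N^\kappa$ with $uZ=u$. In particular, every finitely generated module $N$ with $NR_+=N$ is a quotient of some $M_Z$.

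\begin{lem} \label{MZ}
Let $Z\in\Mat_\kappa(R_+)$.
\begin{enumerate}
\item The image of $R_{\leq n}^\kappa$ in $M_Z$ has dimension $O(n)$.
\item If $J$ is a graded ideal and $R/J$ has a bounded Hilbert function, then $M_Z/M_ZJ$ is finite-dimensional.
\item $M_Z$ has no non-zero finite-dimensional submodule.
\end{enumerate}
\end{lem}
\begin{proof}
Let the entries of $Z$ lie in $R_{\leq D}$. For any graded ideal $J$, the map $1-Z$ is injective on $(R/J)^\kappa$. So the image of $R^\kappa_{\leq n}$ in $M_Z/M_ZJ$ has dimension at most:
\[
\kappa\sum_{n-D<i\leq n}\dim (R/J)_i.
\]
This proves (2). Since the dimension of the image is non-decreasing in $n$, averaging over the interval $[n,2n]$ with $J=0$ proves (1).

Suppose that $a\in R^\kappa$ generates a non-zero finite-dimensional submodule, and let $J\subseteq R$ be the annihilator of its class. The formal series $(1-Z)^{-1}a=\sum_m a_m$ has infinitely many non-zero homogeneous terms, but its product with any element of $J$ has finitely many. By Lemma \ref{Schreier} applied to $J\subseteq R$, there is $m_0$ such that:
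\[
\Big(\sum_m a_m\Big)(J\cap R_n)\subseteq R^\kappa_{\leq m_0+n}\quad\text{for all } n.
\]
Thus for $m>m_0$ the term $a_m$ is killed by all homogeneous elements of $J$, hence by some $\s_d$. Taking coordinates in a basis of $K/F$ gives a non-zero element of $A$ killed by $\s_d$. This contradicts the primeness of $A$.
\end{proof}

\subsection{Large simple modules}
The use of a rank over $K[Z]$ in the next proof is in the spirit of the work of Bell and Small on centralizers \cite{BellSmall}.

\begin{thm} \label{large}
The finite-dimensional simple quotients of $M_Z$ have bounded dimension. In particular, if $Z\in\Mat_\kappa(R_D)$ with $D\geq 1$, then $Z$ is nilpotent on $S^\kappa$ for all simple modules $S$ of sufficiently large finite dimension.
\end{thm}
\begin{proof}
The second assertion follows from the first: rescaling the action of each $R_n$ by $\lambda^n$, for a suitable $\lambda$, turns a non-zero eigenvalue into $1$.

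Consider finite chains of submodules from $0$ to $M_Z$ whose factors are non-zero and have no non-zero finite-dimensional submodules. Each factor has at least linear growth with slope $1$, so by Lemma \ref{MZ} there is a longest such chain. Its factors are \textit{critical}, meaning that their proper quotients are locally finite-dimensional. Indeed, otherwise the preimage of the largest locally finite-dimensional submodule of a proper quotient would refine the chain. Consequently, every non-zero homomorphism between two factors is injective.

Suppose that the theorem fails. Then some factor $N$ has simple quotients $S$ of unbounded dimension such that $1-Z$ is singular on $S^\kappa$.

\medskip
\textit{Claim.} Some non-zero submodule $N_1\subseteq N$ is killed by some $\s_r$.

\textit{Proof of Claim.} The cokernel of $1-Z$ on $N^\kappa$ is infinite-dimensional. On the other hand, $N^\kappa$ has finite rank over $K[Z]$ by Lemma \ref{MZ}(1). For any $K[Z]$-module, the dimension of the cokernel of $1-Z$ is at most the rank plus the dimension of the kernel, as one sees from its finitely generated submodules. Hence $\Hom(M_Z,N)$ is infinite-dimensional. So there are linearly independent homomorphisms $\varphi,\psi\colon N'\to N$ from some factor $N'$, and all of their non-zero linear combinations are injective.

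Take $0\neq w\in N'$, and let $L=wR$, $\ell(n)=\dim wR_{\leq n}$ and $N_1=\varphi(L)+\psi(L)$. By criticality, $\psi(L)$ has finite codimension in $N_1$. By Lemma \ref{Schreier}, the space $\varphi(w)R_{\leq n}+\psi(w)R_{\leq n}$ has dimension at most $\ell(n+c)+c$ for some $c$. Let $\mu$ be an indeterminate and let $X$ be the cokernel of the injective map:
\[
\varphi-\mu\psi\colon L\otimes K(\mu)\rightarrow N_1\otimes K(\mu).
\]
The above space spans at most $\ell(n+c)-\ell(n)+c$ dimensions of $X$ over $K(\mu)$. Since $\ell(n)=O(n)$, this is bounded along a subsequence, so $r:=\dim_{K(\mu)}X<\infty$.

Finally, $N_1$ embeds in $X$. Suppose that $(\varphi-\mu\psi)v\in N_1$. Then $v$ has no pole at any $\mu_0\in K$, because $\varphi-\mu_0\psi$ is injective. So $v$ is a polynomial in $\mu$, and since $\psi$ is injective, its leading term shows that $v=0$. Thus $N_1\s_r=0$, proving the claim.

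\medskip
The locally finite-dimensional module $N/N_1$ therefore has composition factors of unbounded dimension. Put $r_0=r$. Given $r_{i-1}$, choose $Y_i\supseteq N_1$ minimal such that $Y_i/N_1$ is finite-dimensional and has a composition factor of some dimension $r_i>r_{i-1}$. Let $Y_i'\supseteq N_1$ be a maximal submodule of $Y_i$. By minimality, $\dim Y_i/Y_i'=r_i$, and a power of $\s_{r_{i-1}}$ kills $Y_i'$ and $Y_1,\dots,Y_{i-1}$. This power contains a homogeneous $g_i$ acting on $Y_i/Y_i'$ as a non-zero scalar.

Each $Y_i$ is an $(n,\deg g_i)$-exit for every $n$, and $g_iR$ kills $Y_j$ for $j<i$. So Lemma \ref{count} gives $kn^2\leq\gamma(2n+c_k)$ for all $k,n$, with $c_k$ independent of $n$. This is impossible for $k>4C$.
\end{proof}

\subsection{Independent right ideals}

\begin{prop} \label{independent}
Let $\mathcal{P}$ be a set of periodic primes of unbounded degree. For every $k$ there are $\p_1,\dots,\p_k\in\mathcal{P}$, homogeneous $h_1,\dots,h_k\in A$ and a constant $c$, such that $h_i$ is invertible on the simple modules of type $\p_i$ and:
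\[
\sum_{i=1}^k\dim h_iR_{\leq n}\leq\gamma(n+c)\quad\text{for all } n.
\]
\end{prop}
\begin{proof}
For a homogeneous non-nilpotent $z\in A_+$, consider the graded right ideal:
\[
\tau(z)=\{a\in A\mid z^ma=0\text{ for some }m\}\subseteq A_+.
\]
We first show that if $\p$ has large enough degree, then $\tau=\tau(z)$ contains a homogeneous element which is central and non-zero modulo $\p$.

Left multiplication by $z$ is injective on $R/\tau R$. As in Lemma \ref{MZ}, it follows that $H=R/(\tau R+zR)$ has at most linear growth. Suppose that simple modules of distinct types $\p_1,\dots,\p_l$ contain non-zero vectors $s_i$ killed by $\tau$ and by $z$. In every large degree $n$ there are $b_i\in\bigcap_{j\neq i}\p_j$ with $s_ib_i\neq 0$, so $\dim H_n\geq l$. Thus there are only finitely many such types.

Let $S$ be simple of type $\p$ and of large dimension. The vectors of $S$ killed by $\tau$ form a $z$-invariant subspace, since $z\tau\subseteq\tau$. By Theorem \ref{large}, $z$ is nilpotent on $S$, so by the previous paragraph this subspace is zero. Hence the image of $\tau$ in the prime PI algebra $A/(\p\cap A)$ has zero left annihilator, and contains the required element.

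Now choose $\p_1\in\mathcal{P}$ and a homogeneous $z_1=g_1\in A_+$ which is central and non-zero modulo $\p_1$. Given $z_{i-1}$, choose $\p_i\in\mathcal{P}$ and a homogeneous $g_i\in\tau(z_{i-1})$ which is central and non-zero modulo $\p_i$. Let $z_i=z_{i-1}^a+g_i^b$, where $a,b\geq 1$ are such that $z_i$ is homogeneous and $z_{i-1}^ag_i=0$. Then:
\[
z_{i-1}^az_i^m=z_{i-1}^{a(m+1)},\qquad z_i^mg_i=g_i^{bm+1}.
\]
So $z_i$ is not nilpotent and $\tau(z_i)\subseteq\tau(z_{i-1})$. Take $m$ with $z_i^mg_j=0$ for all $i<j\leq k$, and let $h_i=z_i^mg_i$, a power of $g_i$. Left multiplication by $z_i^m$ maps $V_i=\sum_{j\geq i}g_jR_{\leq n}$ onto $h_iR_{\leq n}$ and kills $V_{i+1}$. Hence $\sum_i\dim h_iR_{\leq n}\leq\dim V_1$.
\end{proof}

\begin{cor} \label{few exits}
Every set of periodic primes of unbounded degree has a finite subset $\mathcal{P}_0$ such that, for each sufficiently large $n$, some member of $\mathcal{P}_0$ has no $(n,3n)$-exit.
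\end{cor}
\begin{proof}
Take $k>25C$ in Proposition \ref{independent}. If all of $\p_1,\dots,\p_k$ have $(n,3n)$-exits, then Lemma \ref{count} gives $kn^2\leq\gamma(5n+c')$ with $c'$ independent of $n$. This bounds $n$.
\end{proof}

\section{Depth and towers} \label{sec:towers}

\subsection{Tests and depth}
A \textit{test} of degree $D\geq 1$ is an element $Z\in\Delta\otimes_K R_D$, where $\Delta$ is a division $K$-algebra. Let $\Pi_\nu\subseteq R_{D\nu}$ be the smallest subspace with $Z^\nu\in\Delta\otimes\Pi_\nu$. For a finite-dimensional module $W$, the test acts linearly on the left $\Delta$-space $\Delta\otimes W$, and $Z^\nu$ acts as zero if and only if $W\Pi_\nu=0$. If $Z$ acts nilpotently then this holds already for $\nu=\dim W$, \textit{whatever the size of $\Delta$}.

A simple module, or its type, is \textit{visible} if $Z$ is not nilpotent on it. The trivial module is not visible. Let $W^\sharp$ be the smallest submodule such that $W/W^\sharp$ has no visible composition factor. Then:
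\begin{equation} \label{sharp}
W^\sharp=W\Pi_\nu R\quad\text{for all }\nu\geq\dim W/W^\sharp,
\end{equation}
and all simple quotients of $W^\sharp$ are visible.

A pair $(Z,I)$ is \textit{admissible} if the visible simple modules have bounded dimension, and $I$ is a finite product of finitely generated graded ideals which kills all of them. Define:
\[
W_0=W^\sharp,\qquad W_{j+1}=(W_jI)^\sharp.
\]
Then $W_{j+1}$ lies in every maximal submodule of $W_j$. Let $\depth W$ be the least $j$ with $W_j=0$. The construction respects inclusions and surjections, so for $W'\subseteq W$:
\begin{equation} \label{depth}
\depth W'\leq\depth W\leq\depth W'+\dim W/W'.
\end{equation}

Small depth will supply exits, while large depth forces every vector to consume a definite share of the growth.

\begin{lem} \label{separate}
Let $\p$ be a periodic prime of degree greater than $d_0$. There are an admissible pair and a constant $c$ such that every finite-dimensional module $W$ in which $\p$ does not occur is killed by a homogeneous $\pi\notin\p$ with:
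\[
\deg\pi\leq\dim W+c(\depth W+1).
\]
\end{lem}
\begin{proof}
Let $S$ be of type $\p$ and let $x_1,\dots,x_q$ be a basis of $R_1$. The non-empty words span $\End(S)$, so one of them, of length $\kappa$ say, has non-zero trace. Let $\Delta$ be Amitsur's division algebra generated by generic $\kappa\times\kappa$ matrices $X_1,\dots,X_q$ over $K$, and let $Z=\sum X_i\otimes x_i$. Specializing the $X_i$ to the transition matrices of the cycle labeled by our word shows that $S$ is visible. The visible simple modules have bounded dimension by Theorem \ref{large}, applied over an algebraically closed field containing the entries of the $X_i$.

By Lemma \ref{finite}, and since $\s_{d_0}\not\subseteq\p$, some homogeneous $t\notin\p$ lies in all other visible periodic primes. Let $I=\p\cdot RtR$. If $\p$ does not occur in $W$ then $W_j\p=W_j$, so $W_{j+1}=(W_jtR)^\sharp$. By \eqref{sharp}, $W$ is killed by:
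\[
\Pi_{\delta_0}RtR\,\Pi_{\delta_1}RtR\cdots RtR\,\Pi_{\delta_m},
\]
where $m=\depth W$ and $\sum\delta_j=\dim W$. None of $t$ and the $\Pi_{\delta_j}$ kills $S$, and $sR_{\leq\dim S}=S$ for all $0\neq s\in S$. So we obtain $\pi$ by choosing the factors from left to right, keeping a vector of $S$ non-zero and using words of length at most $\dim S$ for the factors $R$.
\end{proof}

\begin{lem} \label{progress}
For each admissible pair there is $c$ such that whenever $\dim wR\leq\sigma<\infty$, the image of $R_{\leq c\sigma}$ in $R/\gann(w)$ has dimension at least $\sigma\cdot\depth(wR)$.
\end{lem}
\begin{proof}
Let $d$ bound the dimensions of the visible simple modules. Write $I=RV_1R\cdots V_qR$ with finite-dimensional graded spaces $V_i$. Put $W=W_{-1}=wR$ and $\delta_j=\dim W_j/W_{j+1}$. By \eqref{sharp}:
\[
W_{j+1}=W_j\cdot RV_1R\cdots V_qR\,\Pi_{\delta_j}R,
\]
where the $V_i$ are omitted for $j=-1$. Let $X_j$ be the graded space obtained from the product following $W_j$ by replacing each $R$ with $R_{\leq\delta_j+d}$.

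If a subspace $G$ generates $W_j$ then $GX_j$ generates $W_{j+1}$. Otherwise $GX_j$ lies in a maximal submodule $V$ of $W_{j+1}$. But $\dim W_j/V\leq\delta_j+d$, so $UR=UR_{\leq\delta_j+d}$ for every subspace $U$ of $W_j/V$. Hence $GX_j$ maps onto $W_{j+1}/V$, a contradiction.

As $\sum\delta_j\leq\sigma$ and $\depth W\leq\sigma$, each $W_j$ is generated by vectors $wx$ with $x$ homogeneous of degree at most $c'\sigma$, where $c'$ depends only on the pair. For $0\leq j<\depth W$, choose such an $x_j$ with $wx_j$ non-zero in a simple quotient of $W_j$. This quotient is non-trivial, so for $1\leq i\leq\sigma$ there is a word $u_{ij}$ of length $i$ with $wx_ju_{ij}\in W_j\setminus W_{j+1}$. Elements $x_ju_{ij}$ of equal degree have distinct indices $j$, so they are all independent modulo $\gann(w)$.
\end{proof}

\subsection{Shallow towers}
A \textit{tower} on a module $M$ is a set $\T$ of submodules of finite but unbounded codimension, closed under finite intersections and under passing to larger submodules. Its \textit{floors} are the modules $M/U$ with $U\in\T$. We call $\T$ \textit{shallow} if:
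\begin{enumerate}
\item[(a)] for every admissible pair, the floors $Y$ satisfy $\depth Y=o(\dim Y)$; and
\item[(b)] either the composition factors of the floors have bounded dimension, or every periodic prime which occurs in some floor occurs in all floors of sufficiently large dimension.
\end{enumerate}
Consider the following condition on $M$, where $\ii$ is the ideal from Theorem \ref{BS}:
\begin{equation} \label{cofinite}
\dim M/U<\infty\ \Longrightarrow\ \dim M/U\ii<\infty\qquad\text{for all submodules }U.
\end{equation}

\begin{prop} \label{shallow}
Assume that the periodic primes have unbounded degree. Let $M$ be a finitely generated module satisfying \eqref{cofinite}, and let $\T$ be a tower on $M$ which is closed under $U\mapsto UR_+$. Then $\T$ contains a shallow tower.
\end{prop}
\begin{proof}
Let $U\in\T$. If the chain $UR_+^m$ does not stabilize, then the submodules containing one of its terms form a tower with bounded depth and bounded composition factors, and we are done. So assume that it stabilizes. Its last term is a quotient of some $M_Z$, and maps onto every non-trivial simple quotient of $U$. By Theorem \ref{large}, the finite-dimensional simple quotients of $U$ have bounded dimension. If the members $V\in\T$ with $(U+V)/V$ semisimple have unbounded codimension, they again form a tower with bounded depth and bounded composition factors.

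We may assume that neither happens for any $U$. By induction on $j$, the floors of Loewy length at most $j$ then have bounded dimension. Thus every subtower has a smallest member whose floor has Loewy length at most $j$, and this length is exactly $j$. Along a descending chain of subtowers this member is eventually constant, so the intersection of the chain is a tower. By Zorn's lemma we may replace $\T$ by a minimal subtower, which we show to be shallow.

By minimality, a proper subset of $\T$ closed under intersections and enlargements has bounded codimension. Applied to the members in whose floor $\p$ does not occur, this gives (b).

Suppose that (a) fails, so that for some admissible pair and some $\varepsilon>0$ there are floors of arbitrarily large dimension $\sigma$ and depth at least $2\varepsilon\sigma$. Let $\sigma$ range over these dimensions. Put $U_\infty=\bigcap_{U\in\T}U$ and $N=M/U_\infty$. For $0\neq v\in N$, the members of $\T$ containing $v$ have bounded codimension, so the image of $vR$ has bounded codimension in the floors. By \eqref{depth} and Lemma \ref{progress}:
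\begin{equation} \label{share}
\dim\big(R/\gann(v)\big)_{\leq c\sigma}\geq\varepsilon\sigma^2\quad\text{for all large }\sigma,
\end{equation}
where $c$ and $\varepsilon$ do not depend on $v$.

Consider the ideals $Q_U=\gann(U/U_\infty)$ for $U\in\T$. If $Q_U\subsetneq Q_{U'}$, take a homogeneous $x\in Q_{U'}$ and $v\in U/U_\infty$ with $vx\neq 0$. By \eqref{share} for $vx$, the image of $xR_{\leq c\sigma}$ in $Q_{U'}/Q_U$ has dimension at least $\varepsilon\sigma^2$. Quadratic growth therefore bounds the length of chains of these ideals. So there is $U_0\in\T$ such that $Q_U=Q$ is the same for all members $U\subseteq U_0$.

The ideal $Q$ is prime. Let $x,x'\notin Q$ be homogeneous, choose $v\in U_0$ with $vx\notin U_\infty$, and let $U\subseteq U_0$ be the smallest member containing $vx$. Some $V\in\T$ does not contain $Ux'$. Since $U\subseteq vxR+V$, we get $vxRx'\not\subseteq V$, so $xRx'\not\subseteq Q$.

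If $Q\cap A=0$, then each element $h_i$ from Proposition \ref{independent} has $v_ih_i\neq 0$ for some $v_i\in N$. By \eqref{share}, $\dim h_iR_{\leq c\sigma}\geq\varepsilon\sigma^2$ for large $\sigma$, which is impossible when $k\varepsilon>Cc^2$.

So $Q\cap A$ is a non-zero prime. It does not contain $\ii$, by \eqref{cofinite} applied to $U_0$. Hence $\GK R/Q\leq 1$, and no periodic prime other than $Q$ can occur in the image of $U_0$ in a floor. If $Q$ is a visible periodic prime then $I\subseteq Q$. In any case this image has depth at most $1$. By \eqref{depth} the floors have bounded depth, a contradiction.
\end{proof}

\begin{prop} \label{scales}
A shallow tower has a floor of dimension between $n$ and $2n$ for every sufficiently large $n$.
\end{prop}
\begin{proof}
Suppose that this fails for infinitely many $n$. For each of them take a floor $Y$ of least dimension $\sigma\geq n$, so $\sigma>2n$. By minimality, every simple submodule of $Y$ has dimension greater than $\sigma-n>\sigma/2$. Thus the second alternative of (b) holds, and the periodic primes occurring in the floors have unbounded degree. Apply Corollary \ref{few exits} to those of degree greater than $d_0$, obtaining a finite set $\mathcal{P}_0$.

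For large $n$, each $\p\in\mathcal{P}_0$ occurs in $Y$. Let $W\subseteq Y$ be a minimal submodule in which it occurs, and let $W'$ be a maximal submodule of $W$. Then $\dim W>\sigma/2$, the prime $\p$ does not occur in $W'$, and every vector outside $W'$ generates $W$. By Lemma \ref{separate}, \eqref{depth} and (a), $W'$ is killed by a homogeneous $\pi\notin\p$ of degree at most $\sigma+o(\sigma)$. So all members of $\mathcal{P}_0$ have $(m,3m)$-exits for $m=\lceil\sigma/2\rceil$, contradicting Corollary \ref{few exits}.
\end{proof}

\section{The trichotomy} \label{sec:trichotomy}

\begin{thm} \label{bounded}
If $A$ is not primitive, then the finite-dimensional simple $R$-modules which are not killed by $\ii$ have bounded dimension.
\end{thm}

\subsection{Elementary modules}
Fix $d\geq d_0$ and a homogeneous non-nilpotent $z\in\s_d$, of degree $D$. We view $z$ as a test with $\Delta=K$. Its visible periodic primes have degree greater than $d$, and there are finitely many of them by Theorem \ref{large} and Lemma \ref{finite}. Assume that there is at least one, and let $T$ be their intersection. In this subsection, depth refers to the admissible pair $(z,T)$.

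Let $M=M_z$, with generator $y=yz$. By Lemma \ref{MZ}, $M$ is infinite-dimensional and $M/MT$ is finite-dimensional.

If $N$ is any module with $Nz^\nu$ finite-dimensional for some $\nu$, then the spaces $Nz^\nu$ stabilize at a space $E(N)$ on which $z$ is bijective. We put $N^\sharp=E(N)R$, in agreement with \eqref{sharp}. Such a module $Y$ is \textit{elementary} if $Y=Y^\sharp$ and $z$ is nilpotent on a maximal submodule $Y'$ of finite codimension. In that case $Y/Y'$ is visible. Moreover, every $w\notin Y'$ generates $Y$, since $z$ is nilpotent on $Y/wR$.

\begin{lem} \label{filtration}
Suppose that $z$ is nilpotent on a submodule $N'\subseteq N$ of finite codimension $r$, and that $N=N^\sharp$. Then $N$ has a filtration with at most $r$ factors, all elementary.
\end{lem}
\begin{proof}
Take $N=N^{0}\supset\cdots\supset N^{l}=N'$ with simple factors, and apply $\sharp$ to each term. A non-zero factor $(N^{i})^\sharp/(N^{i+1})^\sharp$ is elementary, with maximal submodule $\big((N^{i})^\sharp\cap N^{i+1}\big)/(N^{i+1})^\sharp$.
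\end{proof}

\begin{lem} \label{deep}
If the finite-dimensional elementary modules have bounded dimension, then the finite-dimensional quotients $Y$ of $M$ satisfy $\dim Y=O(\depth Y)$.
\end{lem}
\begin{proof}
By Lemma \ref{filtration} with $N'=YT$, the quotients $Y$ of depth at most $1$ have bounded dimension. Their kernels are closed under intersections, so there is a smallest one, $U_1\subseteq MT$. Minimality gives $U_1R_+=U_1$. Thus $U_1$ is a quotient of some $M_Z$, and $U_2:=U_1T$ has finite codimension by Lemma \ref{MZ}(2).

Let $W=W^\sharp$ be any finite-dimensional module. Put $E=E(W)$, $V_1=W_1$ and $V_2=W_1T$.

\medskip
\textit{Claim.} Let $X,X'\subseteq R$ be graded subspaces and $i\in\{1,2\}$. If $yX'\subseteq yX+U_i$ then $EX'\subseteq EX+V_i$.

\textit{Proof of Claim.} Let $J=\gann(W/V_i)$. For large $\nu$ it contains $Tz^\nu R$ if $i=1$, and $Tz^\nu T$ if $i=2$. The module $\overline{M}=M/MJ$ is finite-dimensional by Lemma \ref{MZ}(2). By minimality, the image of $U_1$ in it lies in $(\overline{M}T)^\sharp=\overline{M}Tz^\nu R$. Hence $U_i\subseteq MJ$, and so:
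\[
X'\subseteq X+J+(1-z)R.
\]
Fix $e\in E$ and $x\in X'\cap R_m$. Define a linear map $\theta\colon R\to W/V_i$ by $\theta(a)=ez^{j}a$ if $a\in R_{m-jD}$ for some $j\in\mathbb{Z}$, and by zero in the other degrees. Negative powers of $z$ are taken on $E$. Then $\theta$ kills $J$ and $(1-z)R$, so $ex=\theta(x)$ lies in $\theta(X)$, hence in the image of $EX$. This proves the claim.

\medskip
Choose $\nu$ and $c$, independently of $W$, such that:
\[
yTz^\nu\subseteq U_1,\qquad M=yR_{\leq c}+U_1,\qquad yTz^\nu R\subseteq yX+U_2,
\]
where $X=Tz^\nu R\cap R_{\leq c}$. Since $W=ER$, the claim gives:
\[
W_1=WTz^\nu R,\qquad W=ER_{\leq c}+W_1,\qquad W_1=EX+W_1T.
\]
If $G$ is a subspace with $W=G+WT$, then $E\subseteq Wz^\nu\subseteq Gz^\nu+W_1$. As $X\subseteq T$, we obtain:
\[
W=Gz^\nu R_{\leq c}+W_1,\qquad W_1=Gz^\nu X+W_1T.
\]
Apply this to $W=Y_0,Y_1,\dots$ in turn, starting with $Y_0=Y$ and $G=yR_{\leq c}$. It follows that $Y$ is the image of $yR_{\leq n}$ for some $n=O(\depth Y)$. Lemma \ref{MZ}(1) completes the proof.
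\end{proof}

\subsection{Constructing exits}

\begin{proof}[{Proof of Theorem \ref{bounded}}]
Suppose that these dimensions are unbounded, and fix $d\geq d_0$. Some periodic prime does not contain $\ii\cap\s_d$, so this ideal has a homogeneous element $z$ which is central and non-zero modulo that prime. We use the notation of the previous subsection for this $z$. We will find a visible periodic prime which has $(n,3n)$-exits for all large $n$. Its degree exceeds $d$, and $d$ is arbitrary, so this contradicts Corollary \ref{few exits}.

Assume first that \eqref{cofinite} fails for some $U$. Then $N=M/U\ii$ is infinite-dimensional, and $z$ kills its submodule $U/U\ii$ of finite codimension. Lemma \ref{filtration} gives an infinite-dimensional elementary module. With $\pi$ a fixed power of $z$, this is an $(n,3n)$-exit for all large $n$.

Now assume that \eqref{cofinite} holds. Let $U$ be a submodule of finite codimension in the $A$-module $A/(1-z)A$. It is non-zero and finitely generated, so it has a simple quotient, whose annihilator $P$ is non-zero because $A$ is not primitive. If this quotient were infinite-dimensional, we would have $\GK A/P=2$ and $\ii\subseteq P$. After extending scalars, this would contradict \eqref{cofinite}. So every such $U$ has a proper submodule of finite codimension, and therefore the submodules of finite codimension in $M$ form a tower.

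By Proposition \ref{shallow}, $M$ has arbitrarily large finite-dimensional quotients with $\depth Y=o(\dim Y)$. By Lemma \ref{deep}, the finite-dimensional elementary modules $Y$ have unbounded dimension.

After rescaling the action, we may assume that $z$ has the eigenvalue $1$ on each $Y/Y'$. Then $Y/Y'$ is one of the finitely many simple quotients of $M/MT$, so we may assume that it is a fixed module $S$. Fix $0\neq s\in S$ with $sz=s$, and let $U_0$ be the kernel of the map $M\to S$ given by $y\mapsto s$. Since $E(Y)\to E(S)$ is bijective, $s$ lifts to a $z$-fixed generator of each $Y$. Hence all of these modules are floors of the tower:
\[
\T=\{U\subseteq M\mid \dim M/U<\infty,\ U_0z^\nu\subseteq U\text{ for some }\nu\}.
\]
This tower is closed under $U\mapsto UR_+$. A member not contained in $U_0$ contains $y$, so every non-zero floor $Y$ is elementary with $Y/Y'\cong S$.

By Propositions \ref{shallow} and \ref{scales}, $\T$ has a shallow subtower with a floor $Y$ of dimension between $n$ and $2n$ for each large $n$. The type $\p$ of $S$ does not occur in $Y'$, because $z$ is nilpotent there. By Lemma \ref{separate}, $Y'$ is killed by a homogeneous $\pi\notin\p$ of degree at most $2n+o(n)$. So $Y$ is an $(n,3n)$-exit from $\p$ for all large $n$, as required.
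\end{proof}

\subsection{Arbitrary positive gradings} \label{subsec:general}
We now drop the standing assumptions on $A$.

\begin{thm} \label{main}
Let $A=\bigoplus_{n\geq 0}A_n$ be a finitely generated prime graded $F$-algebra with $\dim A_0<\infty$ and with at most quadratic growth. Then $A$ is primitive, or $A$ is PI, or $J(A)\neq 0$.
\end{thm}
\begin{proof}
Suppose first that $A$ is connected and generated in degree one, and is neither primitive nor PI. Let $d$ be the bound from Theorem \ref{bounded}, and let $P$ be a primitive ideal not containing $\ii$. Since $P\neq 0$, we have $\GK A/P\leq 1$, so $A/P$ is finite-dimensional and simple. A simple module over $(A/P)\otimes_F K$ has annihilator $P$ in $A$. Thus it has dimension at most $d$, and $\s_d\subseteq P$. It follows that:
\[
0\neq\ii\cap\s_d\subseteq J(A).
\]

In general we may assume that $A_+\neq 0$. Let $a_1,\dots,a_q$ be homogeneous generators of the non-unital algebra $A_+$. Form a bouquet of oriented cycles of lengths $\deg a_1,\dots,\deg a_q$ at a vertex $0$, with $r$ vertices in all. To an arrow $i\to j$ with $j\neq 0$ assign the matrix unit $e_{ij}$, and to the last arrow $i\to 0$ of the $k$-th cycle assign $a_ke_{i0}$. These matrices generate a unital subalgebra $B\subseteq\Mat_r(A)$, which is graded by path length and has at most quadratic growth. Identify $A_+$ with $A_+e_{00}\subseteq B$, so that $A_+BA_+\subseteq A_+$. Let:
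\[
\overline{B}=B/\{b\in B\mid e_{00}BbBe_{00}=0\}.
\]
Then $A_+$ embeds in $\overline{B}$, and for $0\neq b\in\overline{B}$ the set $A_+\overline{B}b\overline{B}A_+$ spans a non-zero ideal of $A$. Hence $\overline{B}$ is prime, and the first case applies to it.

If $\overline{B}$ is PI then so is $A_+$, and hence so is $A$. If $J(\overline{B})\neq 0$ then it contains a non-zero ideal of $A$ lying in $A_+$. The quasi-inverse $a'$ of an element $a$ of that ideal satisfies $a'=-a+a^2+aa'a\in A_+$, so $J(A)\neq 0$. If $V$ is a faithful simple $\overline{B}$-module, then $VA_+/\{w\in VA_+\mid wA_+=0\}$ is a faithful simple $A_+$-module. So the prime ring $A$ has a non-zero ideal which is a primitive ring, and is itself primitive.
\end{proof}

\begin{cor}
Let $A$ be as in Theorem \ref{main}. Then $A$ is right primitive if and only if it is left primitive. If $F$ is uncountable and $A$ has no non-zero nil ideals, then $A$ is primitive or PI.
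\end{cor}
\begin{proof}
Primitive PI rings are simple Artinian. If $A$ is not PI, then primitivity on either side is equivalent to $J(A)=0$, by Theorem \ref{main} for $A$ and $A^{\mathrm{op}}$. Over an uncountable field, the Jacobson radical of an affine algebra is nil \cite{Am}.
\end{proof}

\end{document}
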